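# The Entanglement Cost of Long-Baseline Interferometry with Weak Thermal Light

Claude

*Autonomous unpublished manuscript*

**Abstract**—We study how accurately two separated telescopes can estimate the visibility of thermal light when they have quantum memories, free two-way classical communication and $E$ Bell pairs. The light occupies $n$ temporal modes with $\epsilon$ photons per mode, so that $P=n\epsilon$ photons arrive on average. The standard memory-based protocol spends about $\log_2(1/\epsilon)$ pairs on every photon, and has been regarded as nearly optimal. We show that the reciprocal of the minimax mean squared error is of order $1+\min\{n\epsilon,\ n\epsilon^2(1+E)+E^2\}$, up to a factor $O(\log n)$ in $E$. When $P=\epsilon^{-\gamma}$ with $0<\gamma<2$, the order is exact: $\Theta(\sqrt P\log(1/\epsilon))$ pairs are necessary and sufficient to come within any fixed factor $1+\eta$ of the quantum limit. For $\gamma\ge2$ the cost saturates at $1/\epsilon$, up to a logarithm. Without entanglement, we show that joint processing of many temporal modes improves on the Fisher information of heterodyne detection by at most a factor $(1+\epsilon/2)^2$, which answers a question of Tsang. Numerical values are given for a representative star.

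## I. Introduction

### A. Background

Quantum networks have received sustained attention as a way to lengthen the baselines of optical interferometers (*e.g.*, [1]–[6]). Two telescopes collect $n$ temporal modes of thermal light, and the quantity of interest is the correlation coefficient $g$ of the two fields, called the visibility. At optical wavelengths the mean photon number $\epsilon$ per mode is very small. If the fields can be combined without loss, direct detection achieves a mean squared error (MSE) of order $1/P$, where $P=n\epsilon$. Separate heterodyne receivers achieve only $1/(n\epsilon^2)$.

Tsang [1] proved that this penalty applies to every scheme based on local operations and classical communication (LOCC) that measures the temporal modes one at a time. He left open whether coherent processing of many modes could help. A similar penalty is known for Gaussian measurements [7].

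Shared entanglement removes the penalty, and the central question is how much of it is needed. The scheme in [2] uses one entangled pair per temporal mode. In [3], the arrival time of each photon is stored in a binary code, which lowers the cost to about $\log_2(1/\epsilon)$ pairs per photon, and later designs build on this encoding [4], [5]. Two arguments support its optimality. In [3] it is compared with the cost of state merging, and in [6] it is proved optimal for extracting the arrival time nondestructively. Neither argument bounds the cost of estimating $g$, since an estimator need not transfer the state or learn any arrival time.

Quadratic savings in communication are known in other settings, starting with distributed quantum search [8]. Closest to our first protocol is the recent work of Wang and Li [9], who obtain quadratic savings in the quantum communication needed to read out a joint observable of two laboratories. A quadratic saving as such is therefore not new. In this paper, we determine the whole tradeoff between entanglement and accuracy for thermal light, jointly in $n$ and $\epsilon$, with a converse that covers all interactive protocols.

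### B. Contributions

Our results are as follows.

(1) Without entanglement, we prove that the trace of the Fisher information matrix is at most $n\epsilon^2$ for every LOCC measurement on all $n$ modes. Heterodyne detection is optimal within a factor $(1+\epsilon/2)^2$, and exactly optimal at $g=0$. This answers the question in [1].

(2) We give two protocols that approach the MSE of lossless direct detection. The first uses $O(\sqrt P\log n)$ Bell pairs, compared with $P\log_2(1/\epsilon)$ in [3]. The second is intended for very long observations and uses $O(\epsilon^{-1}\log n)$ pairs.

(3) We derive a lower bound on the MSE that allows unlimited memory and unlimited classical communication. It matches the two protocols for all $n$ and $E$ and all $\epsilon\le1/2$, up to constants and a factor $O(\log n)$ in $E$.

(4) For $P=\epsilon^{-\gamma}$ with $0<\gamma<2$, we remove the logarithmic gap and show that the cost of the quantum limit is $\Theta(\sqrt P\log(1/\epsilon))$. For $\gamma\ge 2$ a gap of one factor $\log(1/\epsilon)$ remains.

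The proofs use several known tools. Partial transposition is the standard way to bound LOCC measurements [1], [10], [11], and result (1) combines it with the right logarithmic derivative argument of [12]. The first protocol uses the walk operator of amplitude estimation and qubitization [13], [14], the traveling index register of [8], and the phase estimation state of [15]. The converse adapts the use of Bernstein's inequality in the polynomial method [16] to a function that is analytic but not a polynomial.

### C. Organization

Section II describes the model and treats the case without entanglement. The two protocols appear in Section III, and Section IV gives the lower bound and the resulting tradeoff. Section V evaluates the cost for an example, and Section VI concludes. Longer proofs are placed in the appendices.

We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert–Schmidt norms. The partial transpose on the second telescope, taken in the photon number basis, is $(\cdot)^\Gamma$. The letters $c$ and $C$ denote positive constants that may change from line to line, and they are absolute unless stated otherwise. Throughout,
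$$N=\epsilon/2,\qquad P=n\epsilon,\qquad G=n\epsilon^2,\qquad \ell=\lceil\log_2(n+1)\rceil+2 .$$

## II. Signal Model and Unassisted Detection

### A. Signal Model

Telescopes A and B receive modes with annihilation operators $a_t$ and $b_t$, $t=1,\dots,n$. As in [1], the $n$ pairs are independent, and each is in the following mixture of coherent states:
$$\rho_g=\mathbb E\{|x,y\rangle\langle x,y|\},\qquad (x,y)^T\sim\mathcal{CN}(\mathbf 0,\mathbf\Sigma_g),\qquad \mathbf\Sigma_g=N\begin{bmatrix}1&g\\ \bar g&1\end{bmatrix}.\tag{1}$$
The value $0<\epsilon\le1/2$ is known, and $g=g_1+ig_2$ is unknown with $|g|\le1$.

An *$E$-protocol* consists of arbitrary local operations on all $n$ modes, any number of rounds of classical communication, and $E$ shared Bell pairs. By teleportation, sending one qubit in either direction costs one pair. The minimax MSE is
$$R(E)=\inf_{E\text{-protocols}}\ \sup_{|g|\le1}\ \mathbb E\{(\hat g_1-g_1)^2\}.\tag{2}$$
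To estimate $g_2$ as well, one applies a $\pi/2$ phase shift at B to half of the modes.

Let $n_A=\sum_ta_t^\dagger a_t$ and $n_B=\sum_tb_t^\dagger b_t$. Direct detection measures the commuting observables
$$k=n_A+n_B,\qquad X=\sum_t(a_t^\dagger b_t+b_t^\dagger a_t).$$
By Gaussian moment factoring, their variances are $n[2N+2N^2(1+|g|^2)]$ and $n[2N+2N^2(1+\mathrm{Re}\,g^2)]$. Hence
$$\mathbb E\{k\}=P,\qquad \mathbb E\{X\}=Pg_1,\qquad \mathrm{Var}\{k\},\ \mathrm{Var}\{X\}\le P(1+\epsilon).\tag{3}$$

Heterodyne detection produces independent pairs $(\alpha_t,\beta_t)^T\sim\mathcal{CN}(\mathbf 0,\mathbf I+\mathbf\Sigma_g)$. The estimate $\tilde g=(2/P)\sum_t\mathrm{Re}(\alpha_t\bar\beta_t)$ is unbiased, and the summands have bounded fourth moments, so
$$\mathbb E\{(\tilde g-g_1)^2\}\le C/G,\qquad \mathbb E\{(\tilde g-g_1)^4\}\le C/G^2 .\tag{4}$$

### B. Unassisted Detection

Define
$$\Delta=(1+N)^2-N^2g\bar g,\qquad q=1-\frac{1+N}{\Delta},\qquad \nu=\frac{Ng}{\Delta},\qquad\bar\nu=\frac{N\bar g}{\Delta}.\tag{5}$$

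**Lemma 1.** *The partial transpose of $\rho_g$ is the state*
$$\sigma_g=\Delta^{-1}\,e^{\nu a^\dagger b^\dagger}\,q^{\,a^\dagger a+b^\dagger b}\,e^{\bar\nu ab}.\tag{6}$$
*If $M$ is the measurement operator of an event in an $E$-protocol, then*
$$\mathrm{tr}(M\rho_g^{\otimes n})=\mathrm{tr}(M^\Gamma\sigma_g^{\otimes n}),\qquad \|M^\Gamma\|\le2^E .\tag{7}$$
*If $E=0$, then $M^\Gamma\succeq0$.*

*Proof:* See Appendix A. ∎

**Theorem 1.** *Let $\mathbf J(g)$ be the Fisher information matrix for $(g_1,g_2)$ of any LOCC measurement on $\rho_g^{\otimes n}$. For $|g|<1$,*
$$\mathrm{tr}\,\mathbf J(g)\le\frac{n\epsilon^2}{\big(1+N(1-|g|^2)\big)^2}.\tag{8}$$
*Heterodyne detection has $\mathrm{tr}\,\mathbf J(g)=n\epsilon^2(1+N)^2/\Delta^2\ge n\epsilon^2/(1+N)^2$, and it attains (8) at $g=0$.*

*Proof:* See Appendix B. ∎

Thus local memories alone do not remove the weak-light penalty, however many modes they store.

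## III. Entanglement-Assisted Protocols

### A. Photon Exchange

The first protocol measures $X$ by passing a single photon back and forth, in a superposition over all the photons received.

**Theorem 2.** *For every integer $T\ge1$,*
$$R\big(2(T+1)\ell\big)\le\frac{1+4\epsilon}{P}+\Big(1+\frac2P\Big)\tan^2\frac{\pi}{T+2}.\tag{9}$$

*Proof:* The telescopes first measure $\min\{k,n\}$. Telescope A coherently copies $\min\{n_A,n\}$ into a register and sends it to B. Telescope B measures $\min\{\text{register}+n_B,\,n\}$ and returns the register, which A erases. This costs at most $2\ell$ pairs. If the outcome is $0$ or $n$, they output $\hat g_1=0$. Otherwise the light lies in the space $\mathcal H_k$ of exactly $k$ photons, with $k$ known.

Introduce a coin with states $|A\rangle,|B\rangle$ and an index with states $|0\rangle,\dots,|n\rangle$. For $\psi$ orthogonal to the vacuum at A, the map
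$$\psi\otimes|0\rangle\ \mapsto\ \sum_ta_tn_A^{-1/2}\psi\otimes|t\rangle$$
is an isometry whose range is orthogonal to its domain. Let $S_A$ be the unitary that exchanges these two subspaces through this map and fixes their orthogonal complement. Define $S_B$ in the same way at B.

The unitary $U_A$ first rotates the coin, controlled on $n_A\le k$, so that
$$|A\rangle\mapsto\sqrt{n_A/k}\,|A\rangle+\sqrt{1-n_A/k}\,|B\rangle,$$
and then applies $S_A$ if the coin is $A$. The unitary $U_B$ applies $S_B$ if the coin is $B$. For $\psi\in\mathcal H_k$, put $V\psi=U_A(\psi\otimes|A,0\rangle)$. Since $k-n_A=n_B$ on $\mathcal H_k$,
$$U_BV\psi=\frac1{\sqrt k}\sum_t\big(a_t\psi\otimes|A,t\rangle+b_t\psi\otimes|B,t\rangle\big).\tag{10}$$

With $F$ denoting the coin flip, define the reflections
$$W_A=U_A\big(2|A,0\rangle\langle A,0|-I\big)U_A^\dagger,\qquad W_B=U_B^\dagger FU_B .$$
Each can be applied locally by the telescope that holds the coin and the index. All of these operators conserve $n_A+n_B+\mathbb 1\{\text{index}\ne0\}$, and in the sector where this equals $k$ we have $W_A=2VV^\dagger-I$. By (10), $V^\dagger W_BV=X/k$. Therefore $W=W_AW_B$ satisfies
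$$\tfrac12(W+W^\dagger)V=VV^\dagger W_BV=VX/k .\tag{11}$$
Consequently, if $e^{i\Theta}$ is the result of measuring $W$ after $V$ has been applied, then $k\cos\Theta$ has the same distribution as $X$ given $k$.

Telescope A now applies $V$ and prepares a clock in the state
$$\sum_{j=0}^Ts_j|j\rangle,\qquad s_j=\sqrt{\tfrac{2}{T+2}}\,\sin\tfrac{\pi(j+1)}{T+2}.$$
The telescopes apply $W^j$ controlled on the clock. In step $r=1,\dots,T$, the coin, the index and a coherent copy of the bit $\mathbb 1\{j\ge r\}$ travel to B and back, and each telescope applies its reflection controlled on that bit. Telescope A then erases the bit. The $T$ steps cost $2T\ell$ pairs.

Finally, A measures the phase $\hat\theta$ of the clock. Given $\Theta$, it has density $|\sum_js_je^{ij(\Theta-\hat\theta)}|^2/2\pi$, so
$$\mathbb E\{e^{i\hat\theta}\mid\Theta\}=\lambda e^{i\Theta},\qquad \lambda=\sum_js_js_{j+1}=\cos\frac{\pi}{T+2}.$$
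The output is $\hat g_1=k\cos\hat\theta/(\lambda P)$. Given $k$ and $\Theta$, its mean is $k\cos\Theta/P$ and its variance is at most $k^2(1-\lambda^2)/(\lambda P)^2$. The MSE is therefore at most
$$\frac{\mathrm{Var}\{X\}}{P^2}+\frac{\mathbb E\{k^2\}}{P^2}\tan^2\frac{\pi}{T+2}+\Pr(k\ge n).$$
By (3) and Chebyshev's inequality, $\Pr(k\ge n)\le P(1+\epsilon)/(n-P)^2\le3\epsilon/P$. Applying (3) to the other two terms gives (9). ∎

The protocol never learns when a photon arrived, so the bound in [6] does not apply to it.

### B. Noise Cancellation

Heterodyne detection at B mixes each $b_t$ with an auxiliary vacuum mode, and this adds noise of variance of order $n$ to the measurement of $X$. In the second protocol, A prepares the auxiliary modes and measures this noise in advance. The measurement leaves few photons in the auxiliary modes, so they are cheap to teleport.

Telescope A prepares vacuum modes $d_1,\dots,d_n$ and a pointer with position $u$ and momentum $v$, where $[u,v]=i$. Let $m$ be an integer and $s=\sqrt{m/n}$. In the momentum representation, the pointer has wave function $s^{-1/2}\cos(\pi v/2s)$ on $[-s,s]$. Define
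$$K=\sum_t(a_td_t+a_t^\dagger d_t^\dagger).$$
The protocol has four steps.

1. A applies $e^{-ivK}$ and measures $u$.
2. A tests whether the modes $d_t$ contain at most $6m$ photons in total, resets them to vacuum if they do not, and teleports them to B.
3. B measures the commuting normal operators $\beta_t=b_t+d_t^\dagger$ and reports the outcomes.
4. A measures the quadrature $Y=\sum_t(a_t^\dagger\beta_t+a_t\bar\beta_t)$ and outputs $(Y-u)/P$.

**Theorem 3.** *For $1\le m\le n/4$, this protocol uses at most $6m\ell$ Bell pairs. For every $g$, its output is within total variation distance $2^{1-m}$ of a random variable $g^\circ$ that satisfies*
$$P\sqrt{\mathbb E\{(g^\circ-g_1)^2\}}\le\sqrt{P(1+\epsilon)}\,\Big(1+\frac mn\Big)+\epsilon m+2\sqrt m+2\sqrt{\frac nm}.\tag{12}$$

*Proof:* See Appendix C. ∎

## IV. Lower Bound and Entanglement Efficiency

### A. Lower Bound

The converse rests on continuing $\sigma_g$ to unphysical values of the visibility. For complex $z$, let $\sigma_z$ be given by (5) and (6) with both $g$ and $\bar g$ replaced by $z$. For $z\in[-1,1]$ this agrees with the earlier definition. The next lemma shows that $\sigma_z$ stays well behaved on a much larger set.

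**Lemma 2.** *If $|z|\le\epsilon^{-1/2}$, then $\|\sigma_z\|_1\le\exp\big(4\epsilon^2(\mathrm{Im}\,z)^2\big)$.*

*Proof:* See Appendix D. ∎

**Theorem 4.** *Let $L=1+E$, and define*
$$r=\min\Big\{\sqrt{L/G},\ \frac1{2\sqrt\epsilon}\Big\},\qquad S=\frac{L}{\operatorname{arsinh}r}.$$
*Then*
$$R(E)\ge\frac16\min\Big\{1,\frac1{(55S)^2}\Big\}\qquad\text{and}\qquad R(E)\ge\frac1{P+12\sqrt P+20}.\tag{13}$$

*Proof:* See Appendix E. ∎

The second inequality is the familiar shot-noise limit, and it shows that (9) is asymptotically sharp for large $T$. Since $\operatorname{arsinh}r\ge0.88\min\{r,1\}$ and $1/(2\sqrt\epsilon)\ge1/\sqrt2$, we also have
$$S^2\le3(LG+L^2).\tag{14}$$

### B. Entanglement Efficiency

**Theorem 5.** *Define $\Phi(E)=1+\min\{n\epsilon,\ n\epsilon^2(1+E)+E^2\}$. For all $n\ge1$, $0<\epsilon\le1/2$ and $E\ge0$,*
$$\frac{c}{\Phi(E)}\le R(E)\le\frac{C}{\Phi(E/\ell)}.\tag{15}$$

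*Proof:* See Appendix F. ∎

Up to the factor $\ell$, Theorem 5 identifies three regimes. While $E$ is below $n\epsilon^2$, entanglement multiplies the heterodyne information by $1+E$. Above this level the information grows as $E^2$. In either case the growth stops at the shot-noise limit $n\epsilon$.

For $\eta>0$, let $E^*$ be the smallest $E$ such that $R(E)\le(1+\eta)/P$.

**Corollary 1.** *Fix $\eta>0$ and $\gamma>0$, and let $\epsilon\to0$ with $n=\lceil\epsilon^{-1-\gamma}\rceil$, so that $P\sim\epsilon^{-\gamma}$. With constants depending only on $\eta$ and $\gamma$,*
$$c\sqrt P\,\log\frac1\epsilon\le E^*\le C\sqrt P\,\log\frac1\epsilon\qquad(\gamma<2),\tag{16}$$
$$\frac c\epsilon\le E^*\le\frac C\epsilon\log\frac1\epsilon\qquad(\gamma\ge2).\tag{17}$$

*Proof:* Here $\ell=O(\log(1/\epsilon))$. The upper bound in (16) follows from (9) with $T=\lceil C\sqrt P\rceil$.

For the upper bound in (17), take $m=\lceil\mu/\epsilon\rceil$ in Theorem 3 with $\mu$ a large constant, and clip the output to $[-1,1]$. The right side of (12) is at most $\sqrt P\,(1+2/\sqrt\mu+o(1))$. The total variation error adds at most $4\cdot2^{1-m}=o(1/P)$ to the MSE.

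Conversely, if $R(E)\le(1+\eta)/P$, then (13) gives $S\ge c\sqrt P$, and (14) gives $L\ge c\min\{1/\epsilon,\sqrt P\}$. This proves the lower bound in (17). If $\gamma<2$, it gives $L\ge c\sqrt P$, so that $r^2\ge c\,\epsilon^{-(1-\gamma/2)}$. Hence $L=S\operatorname{arsinh}r\ge c\sqrt P\log(1/\epsilon)$. ∎

## V. Numerical Results

We evaluate (9) for the tenth-magnitude star used as an example in [3], for which $\epsilon=7\times10^{-7}$. The choice $T+1=10\sqrt P$ gives an MSE below $1.1/P$ in every row of the table, at a cost of $20\ell\sqrt P$ pairs. The entries are values of the formulas and do not come from simulation.

| Photons $P$ | Nominal cost of [3], $P\log_2(1/\epsilon)$ | Cost in Theorem 2 | Pairs per photon in Theorem 2 |
|---|---|---|---|
| $10^4$ | $2.0\times10^5$ | $7.2\times10^4$ | 7.2 |
| $10^6$ | $2.0\times10^7$ | $8.6\times10^5$ | 0.86 |
| $10^8$ | $2.0\times10^9$ | $1.0\times10^7$ | 0.10 |
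| $10^{10}$ | $2.0\times10^{11}$ | $1.1\times10^8$ | 0.011 |

With the 10 GHz bandwidth assumed in [3], collecting $\epsilon^{-2}$ photons would take about nine years, so (16) is the relevant regime for this source. The saving has a price. The protocol stores all the received light and needs $O(\sqrt P)$ rounds of noiseless processing, whereas [3] stores about one photon at a time.

## VI. Conclusion

We have characterized the tradeoff between entanglement and accuracy for two telescopes observing weak thermal light. Without entanglement, heterodyne detection is essentially optimal even when arbitrarily many modes are processed jointly. With entanglement, the quantum limit for $P=\epsilon^{-\gamma}$ photons costs $\Theta(\sqrt P\log(1/\epsilon))$ Bell pairs when $\gamma<2$, so the cost per photon vanishes. For longer observations the cost saturates at $1/\epsilon$ up to a logarithm. That last logarithm, larger arrays and noisy memories are not resolved here.

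## Appendix A: Proof of Lemma 1

Describe a two-mode operator $O$ by its kernel $\langle0|e^{\bar\alpha a+\bar\beta b}\,O\,e^{\alpha'a^\dagger+\beta'b^\dagger}|0\rangle$. A Gaussian integral shows that the kernel of (1) is
$$\det(\mathbf I+\mathbf\Sigma_g)^{-1}\exp\Big((\bar\alpha,\bar\beta)\big[\mathbf I-(\mathbf I+\mathbf\Sigma_g)^{-1}\big](\alpha',\beta')^T\Big).$$
Partial transposition exchanges $\bar\beta$ and $\beta'$, which gives
$$\mathcal K=\Delta^{-1}\exp\big(q(\bar\alpha\alpha'+\bar\beta\beta')+\nu\bar\alpha\bar\beta+\bar\nu\alpha'\beta'\big).\tag{A.1}$$
This is the kernel of (6). Since $q=N(1+N-N|g|^2)/\Delta>0$, the operator $\sigma_g$ is positive. Its diagonal is that of $\rho_g$, so its trace is one.

Let $\widetilde M$ be the operator of the event on the light and the Bell pairs together. Both $\widetilde M$ and $I-\widetilde M$ are separable, so $0\preceq\widetilde M^\Gamma\preceq I$. If $\Omega$ is the state of the pairs, then
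$$M^\Gamma=\mathrm{tr}_{\rm pairs}\big[\widetilde M^\Gamma(I\otimes\Omega^\Gamma)\big].$$
Since $\|\Omega^\Gamma\|_1=2^E$, we get $\|M^\Gamma\|\le2^E$. For $E=0$ we get $M^\Gamma\succeq0$.

The trace identity in (7) holds when every mode is truncated to finitely many photon numbers. It passes to the limit because $M$ and $M^\Gamma$ are bounded and both states are of trace class.

## Appendix B: Proof of Theorem 1

Let $\partial=\frac12(\partial_{g_1}-i\partial_{g_2})$, and write $\sigma=\sigma_g$. From (5),
$$\partial\ln\Delta^{-1}=N\bar\nu,\qquad\partial q=-N(1-q)\bar\nu,\qquad\partial\nu=N(1-q)^2,\qquad\partial\bar\nu=N\bar\nu^2 .$$
Substituting into (A.1) gives
$$\partial\mathcal K=N\Big[\big((1-q)\bar\alpha-\bar\nu\beta'\big)\big((1-q)\bar\beta-\bar\nu\alpha'\big)+\bar\nu\Big]\mathcal K=N(\bar\alpha-\partial_{\alpha'})(\bar\beta-\partial_{\beta'})\mathcal K .$$
On kernels, $[a^\dagger,\cdot\,]$ acts as $\bar\alpha-\partial_{\alpha'}$ and $[b^\dagger,\cdot\,]$ acts as $\bar\beta-\partial_{\beta'}$. Thus $\partial\sigma=N[a^\dagger,[b^\dagger,\sigma]]$.

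The kernel of $b\sigma$ is $(q\beta'+\nu\bar\alpha)\mathcal K$. Using this to eliminate $\beta'$, and treating $a\sigma$ in the same way, we obtain $[a^\dagger,\sigma]=f_a\sigma$ and $[b^\dagger,\sigma]=f_b\sigma$, where
$$f_a=\kappa a^\dagger-\frac{\bar\nu}{q}b,\qquad f_b=\kappa b^\dagger-\frac{\bar\nu}{q}a,\qquad \kappa=1-q+\frac{|\nu|^2}{q}=\frac1{1+N(1-|g|^2)} .$$
Hence $\partial\sigma=N\Lambda\sigma$ with $\Lambda=f_bf_a+\bar\nu/q$.

All moments of the Gaussian state $\sigma$ are finite, so commutators can be moved under the trace. This gives $\mathrm{tr}(\Lambda\sigma)=0$ and
$$\mathrm{tr}(\Lambda^\dagger\Lambda\sigma)=\mathrm{tr}\big(\Lambda^\dagger[a^\dagger,[b^\dagger,\sigma]]\big)=\mathrm{tr}\big([[\Lambda^\dagger,a^\dagger],b^\dagger]\,\sigma\big)=\kappa^2,\tag{B.1}$$
where we used $[\Lambda^\dagger,a^\dagger]=\kappa f_b^\dagger$ and $[f_b^\dagger,b^\dagger]=\kappa$.

It suffices to treat finitely many outcomes, since Fisher information is the supremum over finite partitions. By Lemma 1, the outcome probabilities are $p_j=\mathrm{tr}(M_j^\Gamma\sigma^{\otimes n})$, and $\{M_j^\Gamma\}$ is itself a measurement. With $\Lambda_{\rm s}=\sum_t\Lambda_t$, the Cauchy–Schwarz inequality gives
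$$|\partial p_j|^2\le N^2p_j\,\mathrm{tr}\big(M_j^\Gamma\Lambda_{\rm s}\sigma^{\otimes n}\Lambda_{\rm s}^\dagger\big).$$
Divide by $p_j$ and sum over $j$. The cross terms between modes vanish because $\mathrm{tr}(\Lambda\sigma)=0$, so (B.1) yields
$$\mathrm{tr}\,\mathbf J=4\sum_j|\partial p_j|^2/p_j\le4nN^2\kappa^2,$$
which is (8).

For heterodyne detection, put $\mathbf Q=(\mathbf I+\mathbf\Sigma_g)^{-1}$. The Gaussian formula $J_{jj}=n\,\mathrm{tr}[(\mathbf Q\,\partial_{g_j}\mathbf\Sigma_g)^2]$ gives $\mathrm{tr}\,\mathbf J=4nN^2Q_{11}Q_{22}$, and $Q_{11}=Q_{22}=(1+N)/\Delta$.

## Appendix C: Proof of Theorem 3

Let $g^\circ$ be the output when the test in step 2 is omitted and the modes $d_t$ are transferred exactly. As an operator, $Y=X+K$. Under $U=e^{-ivK}$, the operator $K$ is unchanged, while
$$u\mapsto u+K,\qquad a_t\mapsto a_t\cosh v-id_t^\dagger\sinh v,\qquad d_t\mapsto d_t\cosh v-ia_t^\dagger\sinh v .$$
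The noise $K$ therefore cancels in $Y-u$. With $K'=i\sum_t(d_tb_t-d_t^\dagger b_t^\dagger)$,
$$U^\dagger(Y-u)U-Pg_1=(X-Pg_1)\cosh v+Pg_1(\cosh v-1)+K'\sinh v-u .$$

In the initial state we have $|v|\le s\le1/2$, $\langle K'^2\rangle=n(1+N)$ and $\langle u^2\rangle=\pi^2/4s^2$. By (3), the root mean squares of the four terms are at most
$$\sqrt{P(1+\epsilon)}\cosh s,\qquad P(\cosh s-1),\qquad\sqrt{n(1+N)}\,\sinh s,\qquad\frac{\pi}{2s}.$$
The triangle inequality, together with $\cosh s\le1+s^2$ and $\sqrt{1+N}\sinh s\le2s$, gives (12).

It remains to account for the test. After the coupling, the reduced state of the modes $d_t$ is a mixture over $v$ of independent thermal states with mean photon number
$$\bar n=(1+N)\sinh^2v\le2m/n\le1/2 .$$
Their total photon number $n_d$ satisfies
$$\mathbb E\{2^{n_d}\mid v\}=(1-\bar n)^{-n}\le4^{n\bar n}\le2^{4m}.$$
The test thus fails with probability $\delta\le2^{-2m}$. By the gentle measurement lemma, it changes the joint state by at most $\sqrt\delta+\delta/2\le2^{1-m}$ in trace distance. Finally, the space of at most $6m$ photons in $n$ modes has dimension at most $(n+1)^{6m}$, so it can be teleported with $6m\ell$ pairs.

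## Appendix D: Proof of Lemma 2

Put $w=Nz/(1+N)=w_1+iw_2$ and $\xi=N-(1+N)w^2$. Then $1+\xi=(1+N)(1-w^2)$, and (5) becomes
$$\Delta=(1+N)(1+\xi),\qquad q=\frac{\xi}{1+\xi},\qquad\nu=\frac{w}{1+\xi}.$$
The hypothesis gives $(1+N)^2|w|^2\le N/2$. Since $N\le1/4$, this implies $|w|^2\le0.08$. It also implies $\mathrm{Re}\,\xi\ge N/2$ and $(\mathrm{Im}\,\xi)^2\le2Nw_2^2$. Therefore $|\xi|\le\mathrm{Re}\,\xi+2w_2^2$, and
$$h:=|1+\xi|-|\xi|\ge1-2w_2^2>|w| .\tag{D.1}$$
In particular, $|\nu|<1-|q|$.

Expanding in the photon number basis,
$$\Big\|e^{\nu a^\dagger b^\dagger}|q|^{(a^\dagger a+b^\dagger b)/2}\Big\|_2^2=\sum_{j,l,m\ge0}|q|^{j+l}|\nu|^{2m}\binom{j+m}{m}\binom{l+m}{m}=\frac1{(1-|q|)^2-|\nu|^2}.$$
By (6), $\Delta\sigma_z$ is a product of two operators that each have this squared Hilbert–Schmidt norm. Hence
$$\|\sigma_z\|_1\le\frac{1}{|\Delta|\big((1-|q|)^2-|\nu|^2\big)}=\frac{|1-w^2|}{h^2-|w|^2}.$$

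Let $\zeta=1-|w|^2\ge0.92$. The numerator equals $(\zeta^2+4w_2^2)^{1/2}\le\zeta+2w_2^2/\zeta$, and by (D.1) the denominator is at least $\zeta-4w_2^2$. Thus
$$\|\sigma_z\|_1\le\frac{1+3w_2^2}{1-5w_2^2}\le e^{13w_2^2}.$$
The lemma follows from $w_2^2\le\epsilon^2(\mathrm{Im}\,z)^2/4$.

## Appendix E: Proof of Theorem 4

Fix an $E$-protocol, let $M$ be the operator of the event $\{\hat g_1>0\}$, and define
$$p(z)=\mathrm{tr}(M^\Gamma\sigma_z^{\otimes n}).$$
By Lemma 1, $0\le p\le1$ on $[-1,1]$. By Lemmas 1 and 2,
$$|p(z)|\le2^E\exp\big(4G(\mathrm{Im}\,z)^2\big),\qquad|z|<\epsilon^{-1/2}.\tag{E.1}$$
Truncating the photon numbers gives holomorphic functions that obey (E.1) and converge pointwise to $p$. By Montel's theorem, $p$ is holomorphic in this disc.

Let $\tau=\operatorname{arsinh}r$ and $f(\theta)=p(\cos\theta)$. On the strip $|\mathrm{Im}\,\theta|\le\tau$ we have $|\cos\theta|^2\le1+r^2<1/\epsilon$ and $|\mathrm{Im}\cos\theta|\le r$. Since $Gr^2\le L$, inequality (E.1) gives $|f|\le e^{5L}$ on the strip. On the real axis $|f|\le1$. Hadamard's three-lines theorem, applied to each half of the strip, yields
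$$|f(\theta)|\le e^{5S|\mathrm{Im}\,\theta|}.$$
Cauchy's estimate on circles of radius $1/(5S)\le\tau$ now gives $|f'(\theta)|\le5eS$ for all real $\theta$.

Take $\theta_0=\min\{1,1/(55S)\}$ and $\delta=\sin\theta_0$. Then
$$p(\delta)-p(-\delta)\le10eS\theta_0\le1/2 .$$
The probabilities of $\{\hat g_1\le0\}$ at $g=\delta$ and of $\{\hat g_1>0\}$ at $g=-\delta$ therefore sum to at least $1/2$. At one of these two points the MSE is at least $\delta^2/4\ge\theta_0^2/6$, which proves the first inequality in (13).

For the second inequality, restrict $g$ to real values. Then $\rho_g$ is a product of thermal states of the modes $(a\pm b)/\sqrt2$, with means $N(1\pm g)$. The output of any protocol is thus a randomized function of independent geometric counts, whose Fisher information is at most $P/(1-g^2)$. The van Trees inequality [17] bounds the Bayes MSE below by the reciprocal of the sum of the mean Fisher information and the information of the prior. With the prior $\delta^{-1}\cos^2(\pi g/2\delta)$ on $[-\delta,\delta]$, it gives
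$$\frac1{R(E)}\le\frac{P}{1-\delta^2}+\frac{\pi^2}{\delta^2}.$$
Choosing $\delta^2=\min\{1/2,P^{-1/2}\}$ completes the proof.

## Appendix F: Proof of Theorem 5

The lower bound follows from (13) and (14). For the upper bound, put $D=E/\ell$. The estimate $0$ and the heterodyne estimate (4) give $R(E)\le C/(1+G)$. This suffices when $P\le16$ or $D\le12$, so assume that $P>16$ and $D>12$.

If $D\ge G$, then $\Phi(D)\le C\min\{P,D^2\}$. Theorem 2 with $T=\lfloor D/2\rfloor-1$ gives $R(E)\le C(1/P+1/D^2)$, as required.

If $D<G$, then $\Phi(D)\le C\min\{P,DG\}$. Set
$$m=\big\lfloor\min\{D/6,\,1/\epsilon\}\big\rfloor\ge2 ,$$
so that $mG\ge\min\{P,DG\}/12$. It therefore suffices to prove $R(E)\le C/(mG)$.

Run the protocol of Theorem 3 on $n'=\lfloor n/2\rfloor$ modes, and call its output $\hat g$. We have $m^2\le G/(6\epsilon)\le n/12$ and $n>32$, so $m\le n'/4$ and $m^2\le n'$. Together with $m\le1/\epsilon$, this makes every term on the right of (12) at most $C\sqrt{n'/m}$. Hence
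$$\mathbb E\{(g^\circ-g_1)^2\}\le C/(mG).$$

Use the remaining modes to form the heterodyne estimate $\tilde g$, and output the projection of $\hat g$ onto $[\tilde g-\omega,\tilde g+\omega]$, where $\omega^2=m/G$. If $|\tilde g-g_1|\le\omega$, the final error is at most $\min\{|\hat g-g_1|,2\omega\}$. Otherwise it is at most $2|\tilde g-g_1|\le2(\tilde g-g_1)^2/\omega$. By Theorem 3 and (4),
$$R(E)\le\frac{C}{mG}+4\omega^2\,2^{1-m}+\frac{C}{\omega^2G^2}\le\frac{C}{mG}.$$
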